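\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\SC}{\calS\calC}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Var}{\mathcal{V}\mathrm{ar}}
\newcommand{\Dbl}{\mathrm{Dbl}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\rtail}{\rightarrowtail}
\newcommand{\lotail}{\mathrel{{\leftarrow}\mkern-3mu{\circ}}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
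\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}{Question}

\begin{document}

\title{Double flags compute the $K$-theory of every CGW category with a sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A double flag in a CGW category is a pair of filtrations with the same objects and the same quotients. We prove that the homotopy groups of the space of double flags, relative to its diagonal, are the groups $K_n$ for all $n\geq 1$. The only hypothesis is a functorial sum with a unit. It need not be associative or commutative, and no pushouts are used. In the lowest degree we obtain the presentation of $K_1$ by double exact squares, proved by Nenashev for exact categories and stated by Ng for categories with restricted pushouts. For varieties, every class in $K_1$ is represented by one stratified birational automorphism of an open subset of affine space. We also show that the $G$-construction does not model the $K$-theory of varieties, and we find the relation that is missing from Ng's three-term presentation.
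\end{abstract}

\maketitle

Suppose an object can be cut into the same pieces in two different ways. The Grothendieck group does not notice the difference, but $K_1$ does. Nenashev \cite{Nen} proved that for exact categories this accounts for all of $K_1$, and Ng \cite{Ng} recently formulated the same principle for a class of non-additive categories that includes varieties. Both arguments go through the $G$-construction of Gillet and Grayson \cite{GG}, and both rely on pushouts throughout.

This paper shows that the principle does not depend on pushouts, and that it is the lowest case of a statement about every $K_n$. The proof reduces to a combinatorial lemma about words in a free monoid.

\subsection*{Background Overview}
The CGW categories of Campbell and Zakharevich \cite{CZ} have two kinds of morphisms, which behave like closed and open immersions. An \emph{exact square} $A\rtail B\lotail C$ records that $B$ breaks into a subobject $A$ and a quotient, or complement, $C$. A \emph{double exact square} is a pair of exact squares with the same three nodes. In the category $\Var_k$ of varieties over a field $k$, it amounts to an isomorphism between two open subsets of $B$ together with an isomorphism between their complements. Ng calls such data a \emph{stratified birational equivalence}.

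Ng works with \emph{pCGW categories}, in which any two $\M$-morphisms out of the same object have a ``restricted pushout'' subject to three further axioms. Theorems A, B and C of \cite{Ng} assert, for such a category $\calC$, that:
\begin{enumerate}[label=(\roman*)]
\item the $G$-construction is a model for the $K$-theory space of $\calC$;
\item $K_1(\calC)$ is presented by double exact squares and relations (B1)--(B3), which have at most three terms;
\item $K_1(\calC)$ is presented by double exact squares and Nenashev's relations (N1), (N2).
\end{enumerate}
The hypothesis is a real restriction. For instance, matroids have direct sums but need not have amalgams, and they are left as an open case in \cite[Example 1.25]{Ng}.

Several neighbouring results are known. Muro and Tonks \cite{MT} gave generators of Nenashev's type for $K_1$ of a Waldhausen category, with relations that they did not show to be complete. Zakharevich \cite{Zak} did the same for assemblers, and her relations were proved complete in \cite{KLMMS}. Wittich \cite{Wit} computed $K_1$ of pointed matroids by spectral sequences. For exact categories, Grayson \cite{Gra} presented every $K_n$ by binary multicomplexes, and K\"ock \cite{Koc} bounded their size. We address the following question.

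\begin{question}
How much structure does Nenashev's presentation require, and what does the same structure say about the higher $K$-groups?
\end{question}

\subsection*{Discussion of Main Results}
Let $\SC$ be the simplicial set of flags in $\calC$, so that $K_n(\calC)=\pi_{n+1}|\SC|$. A \emph{double flag} is a pair of flags with the same nodes and possibly different morphisms. Double flags form a simplicial set $\Dbl(\SC)$, which contains $\SC$ as the diagonal. By a \emph{sum} on $\calC$ we mean a simplicial binary operation on $\SC$ for which the zero flag is a unit.

\begin{maintheorem}[Theorem~\ref{thm:main}]\label{A}
Let $\calC$ be a CGW category with a sum. For every $n\geq 1$ there is a natural isomorphism
\[\pi_{n+1}\big(|\Dbl(\SC)|,|\SC|\big)\;\cong\;K_n(\calC).\]
\end{maintheorem}

We prove this for every reduced simplicial set with a unital multiplication. To our knowledge, the cases $n\geq 2$ are new even for exact categories. When $n=1$, the Hurewicz theorem turns the left-hand side into a presentation.

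\begin{maintheorem}[Theorem~\ref{thm:pres}]\label{B}
Let $\calC$ be a CGW category with a sum. Then $K_1(\calC)$ is the abelian group generated by the double exact squares, subject to:
\begin{enumerate}
\item[\textup{(D)}] $\cl{l}=0$ if the two squares of $l$ are equal;
\item[\textup{(F)}] for every double flag $A\rtail B\rtail D$, its four double exact squares satisfy
\[\cl{A\rtail B}+\cl{B\rtail D}=\cl{A\rtail D}+\cl{B/A\rtail D/A}.\]
\end{enumerate}
Every element of $K_1(\calC)$ is the class of a single double exact square.
\end{maintheorem}

For pCGW categories this is equivalent to statement (iii) above. It also covers matroids, and categories in which $A\oplus B$ and $B\oplus A$ are not isomorphic. The sum does have to be functorial: Example~\ref{ex:sharp} shows that the mere existence of direct sum squares is not enough.

\subsubsection*{On Generators}
The generators of $K_1(\Var_k)$ in \cite{Ng} live on arbitrary varieties, which may be singular or disconnected, and their open parts need not be dense. One can do much better.

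\begin{maintheorem}[Theorem~\ref{thm:rational}]\label{C}
Let $k$ be any field. Every element of $K_1(\Var_k)$ is the class of a double exact square $Z\rtail W\lotail U$ in which $W$ is an open subset of an affine space, $U$ is dense in $W$, and $Z$ is regular and affine.
\end{maintheorem}

Each class thus comes from a birational automorphism, in the usual sense, of a smooth irreducible rational variety, together with an isomorphism of the closed complements.

\subsubsection*{On Relations}
Relation (B3) is the special case of (F) in which the two squares $B/A\rtail D/A$ coincide. This is the case that the $G$-construction sees, and for varieties it is not enough.

\begin{maintheorem}[Theorems~\ref{thm:G} and \ref{thm:repair}]\label{D}
For every field $k$, the canonical map $\pi_1|G\Var_k|\to K_1(\Var_k)$ has a kernel of infinite rank, and so does the map to $K_1(\Var_k)$ from the group presented by \textup{(B1)--(B3)}. After one further three-term relation \textup{(B4)} is added, these relations present $K_1$ of every CGW category with a symmetric sum.
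\end{maintheorem}

So statements (i) and (ii) fail for varieties. The proof of (iii) in \cite{Ng} depends on them, and Theorem~\ref{B} gives a proof that does not. Discussion~\ref{dis:gap} locates the step at issue.

\subsubsection*{Implications for Characterising $K_n$}
Theorem~\ref{A} says that every class in $K_n(\calC)$, $n\geq1$, is represented by two families of flags that differ only in their morphisms, and that the same holds for every relation between such classes. For $n\geq 2$ this is a description by a relative homotopy group. We do not obtain generators and relations in those degrees.

\tableofcontents

\section{Preliminaries}

\subsection{Flags}
We use CGW categories $\calC=(\M,\E)$ in the sense of \cite[Definition 1.4]{Ng}, assumed small, with basepoint object $O$. A variety is a reduced separated scheme of finite type over $k$. In $\Var_k$, the classes $\M$ and $\E$ are the closed and the open immersions.

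\begin{convention}
A simplicial set is \emph{reduced} if it has a single vertex $\ast$. We write $\ast$ also for the degeneracies of this vertex. If $\rho$ is an $n$-simplex and $i\leq j$, then $\rho_{ij}$ denotes its edge from $i$ to $j$. We usually omit geometric realisation from the notation.
\end{convention}

Recall the reduced simplicial set $\SC$ from \cite[Construction 1.26]{Ng}. An $n$-simplex, or \emph{$n$-flag}, is a filtration $O=M_0\rtail\dots\rtail M_n$ with chosen quotients $M_j/M_i$. Its edges are its nodes, $\rho_{ij}=M_j/M_i$. A $2$-flag $\sigma$ is an exact square
\[\sigma_{01}\rtail\sigma_{02}\lotail\sigma_{12}.\]
A $3$-flag $A\rtail B\rtail D$ has the faces
\[d_3=(A\rtail B),\quad d_1=(B\rtail D),\quad d_2=(A\rtail D),\quad d_0=(B/A\rtail D/A),\]
each with its chosen quotient. By definition, $K_n(\calC)=\pi_{n+1}(\SC)$.

\subsection{Sums}
\begin{definition}[Sum]
A \emph{sum} on a reduced simplicial set $X$ is a simplicial map $\oplus\colon X\times X\to X$ such that $x\oplus\ast=x=\ast\oplus x$ for all simplices $x$. A sum on a CGW category $\calC$ is a sum on $\SC$.
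\end{definition}

A sum is induced by any double functor $\oplus\colon\calC\times\calC\to\calC$ with natural isomorphisms $A\oplus O\cong A\cong O\oplus A$. Indeed, the two isomorphisms agree when $A=O$, so we may use them to redefine $A\oplus O$ and $O\oplus A$ to be $A$. If there is also a natural isomorphism $A\oplus B\cong B\oplus A$, we call the sum \emph{symmetric}.

\begin{example}\hfill
\begin{enumerate}[label=(\roman*)]
\item Direct sum in an exact category, and disjoint union of finite sets or of varieties, are symmetric sums.
\item More generally, a pCGW category has a symmetric sum. This is the direct sum of flags that is built from restricted pushouts in \cite[Lemmas A.4 and A.5]{Ng}. Those lemmas do not rely on statements (i)--(iii) of the introduction.
\item Pointed matroids form a CGW category \cite[Example 1.15]{Ng}. Their direct sum commutes with restriction and contraction, so it is a symmetric sum.
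\item Words in a fixed alphabet form a CGW category. Both $\M$ and $\E$ consist of the order-preserving and letter-preserving injections, and the distinguished squares are those of the underlying finite sets. Concatenation is a sum, which is not symmetric.
\end{enumerate}
\end{example}

\subsection{Double Simplices}
\begin{definition}
For a reduced simplicial set $X$, let $\Dbl(X)\subseteq X\times X$ consist of the pairs $(\rho,\rho')$ with $\rho_{ij}=\rho'_{ij}$ for all $i\leq j$. We call these \emph{double simplices}, and identify $X$ with the simplicial subset of \emph{diagonal} pairs $(\rho,\rho)$.
\end{definition}

The $2$-simplices of $\Dbl(\SC)$ are the double exact squares.

\begin{observation}\label{obs:diff}
Let $X$ have a sum and let $n\geq2$. The diagonal $X\to X\times X$ is injective on all homotopy groups, so $\pi_n(X\times X,X)$ is the cokernel of $\pi_nX\to\pi_nX\oplus\pi_nX$. Hence $(x,x')\mapsto x'-x$ induces an isomorphism
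\[\pi_n(X\times X,X)\cong\pi_nX.\]
It takes two maps $u,u'\colon D^n\to X$ that agree on the boundary to the sphere obtained by gluing $u'$ to the reverse of $u$. Since $X\times X$ is an $H$-space, $\pi_1X$ acts trivially on $\pi_n(X\times X)$, and therefore on its quotient $\pi_n(X\times X,X)$.
\end{observation}

In particular, a double $2$-simplex $l=(\sigma,\sigma')$ defines a class $\cl{l}=\cl{\sigma,\sigma'}\in\pi_2X$.

\section{A Technical Result on Words}

This section proves Theorem~\ref{A}. The plan is to take two maps from a triangulated disc to $X$ and to make them agree on all edges, one vertex at a time, by adding null-homotopic maps on the left and on the right. We carry this out in the free case, where edges are words.

\begin{convention}
Fix a reduced simplicial set $X$, and let $J$ be its James construction \cite{Jam}. Thus $J_n$ is the free monoid on $X_n\setminus\{\ast\}$, with $\ast$ as the empty product, and $J$ is a reduced simplicial monoid. We call the elements of $J_1$ \emph{words}, and those of $X_1\setminus\{\ast\}$ \emph{letters}. Let $\Lambda$ be the free abelian group on the letters. The \emph{content} $|w|\in\Lambda$ of a word $w$ is the sum of its letters. Let $R\subseteq\Lambda$ be the subgroup generated by the elements
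\[r_\sigma=|\sigma_{02}|-|\sigma_{01}|-|\sigma_{12}|,\qquad\sigma\in J_2.\]
\end{convention}

\subsection{The Padding Lemma}
Fix $N\geq1$ and a vertex $t\in[N]$, and put $I=[N]\setminus\{t\}$.

\begin{definition}[Move]
A \emph{move} is a pair $M=(m,m')\in J_N\times J_N$ with $d_tm=d_tm'$. Its \emph{input} and \emph{output} at $s\in I$ are the words
\[\big(\inp_s(M),\out_s(M)\big)=\begin{cases}(m'_{st},\,m_{st})&\text{if }s<t,\\ (m_{ts},\,m'_{ts})&\text{if }s>t.\end{cases}\]
\end{definition}

Moves form a monoid, on which $\inp_s$ and $\out_s$ are homomorphisms. Interchanging $m$ and $m'$ interchanges input and output.

\begin{lemma}[Padding Lemma]\label{lem:pad}
Let $a_s,b_s$ \textup{(}$s\in I$\textup{)} be words such that the class of $|a_s|-|b_s|$ in $\Lambda/R$ is independent of $s$. Then there are moves $P$ and $Q$ such that
\[\inp_s(P)\,a_s\,\inp_s(Q)=\out_s(P)\,b_s\,\out_s(Q)\qquad\text{for all }s\in I.\]
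\end{lemma}

\begin{proof}
We proceed in four steps.

\step{Step 0: Setup}
A \emph{state} is a family of words $z=(z_s)_{s\in I}$. It is \emph{balanced} if all the $z_s$ have the same content. A move $M$ \emph{takes $z$ to $z^+$} if
\[z_s\,\inp_s(M)=\out_s(M)\,z_s^+\qquad\text{for all }s\in I.\]
One may picture $z_s$ as a queue, which receives the input at the back and releases the output at the front. If $M$ takes $z$ to $z^+$ and $M'$ takes $z^+$ to $z^{++}$, then $MM'$ takes $z$ to $z^{++}$.

For $j\in I$, let $I(j)\subseteq I$ be $\{s\mid s\geq j\}$ if $j>t$, and $\{s\mid s\leq j\}$ if $j<t$. For a letter $x$ and $0\leq j\leq N+1$, let $x^{(j)}\in J_N$ be the pullback of $x$ along the map $[N]\to[1]$ that sends $v$ to $1$ exactly when $v\geq j$. Its edge from $v$ to $w$ is $x$ if $v<j\leq w$, and is empty otherwise. This gives three kinds of move.
\begin{itemize}
\item The \emph{push} $(x^{(t+1)},x^{(t)})$ has input $x$ and empty output at every $s$. It appends $x$ to every word of a state.
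\item The \emph{pop} $(x^{(t)},x^{(t+1)})$ applies when every word begins with $x$. It deletes this first letter from each.
\item The \emph{rotation at $j\in I$} is $(x^{(j)},x^{(j)})$ if $j>t$, and $(x^{(j+1)},x^{(j+1)})$ if $j<t$. Its input and output are $x$ on $I(j)$ and empty elsewhere. It applies when $z_s=xy_s$ for all $s\in I(j)$, and replaces these words by $y_sx$.
\end{itemize}

\step{Step 1: Balanced states}
We first claim that, in a balanced state, the words $z_s$ with $s\in I(j)$ can be replaced by any prescribed cyclic permutations of themselves, without changing the other words.

Use induction on the size of $I(j)$, noting that $I(j)\setminus\{j\}$ is either empty or of the form $I(j')$. We may assume that the words are non-empty. The first letter $x$ of $z_j$ occurs in every word, so by induction we can bring $x$ to the front of $z_s$ for all $s\in I(j)\setminus\{j\}$. The rotation at $j$ then turns $z_j$ by one letter. Repeat this until $z_j$ is as prescribed, and then use the induction hypothesis once more for the remaining words. This proves the claim. Applying it on each side of $t$, we can permute all the words cyclically and independently.

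It follows that for every balanced state $z$ there is a move taking $z$ to the empty state, and a move taking the empty state to $z$. We use induction on the common length of the words, and choose a letter $x$ that occurs in them. For the first move, bring $x$ to the front of every word and pop it. For the second, choose cyclic permutations $y_sx$ of the $z_s$, reach the balanced state $(y_s)$, push $x$, and permute cyclically.

\step{Step 2: Correcting the contents}
Define the \emph{drift} of a move $M$ to be the family $(|\inp_s(M)|-|\out_s(M)|)_s\in\Lambda^I$. The drifts form a subgroup. It contains all constant families, because of the pushes. We claim that it also contains $R^I$.

Let $\sigma\in J_2$ and $j\in I$. If two monotone maps $\kappa,\kappa'\colon[N]\to[2]$ differ only at $t$, then $(\kappa^*\sigma,\kappa'^*\sigma)$ is a move.
\begin{itemize}
\item \textbf{Case $j>t$.} Let $\kappa(v)$ be $0$ for $v\leq t$, $1$ for $t<v<j$, and $2$ for $v\geq j$. Let $\kappa'(t)=1$. The input and output are $(\sigma_{02},\sigma_{12})$ on $I(j)$ and $(\sigma_{01},\ast)$ elsewhere.
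\item \textbf{Case $j<t$.} Let $\kappa(v)$ be $0$ for $v\leq j$, $1$ for $j<v\leq t$, and $2$ for $v>t$. Let $\kappa'(t)=2$. The input and output are $(\sigma_{02},\sigma_{01})$ on $I(j)$ and $(\sigma_{12},\ast)$ elsewhere.
\end{itemize}
In both cases the drift is a constant family plus $r_\sigma$ times the indicator function of $I(j)$. These indicator functions span $\Z^I$, which proves the claim.

\step{Step 3: Finish}
By Step 2 and the hypothesis, there is a move $M$ with drift $(|b_s|-|a_s|)_s$. Put $\bar a_s=a_s\,\inp_s(M)$ and $\bar b_s=b_s\,\out_s(M)$, so that $|\bar a_s|=|\bar b_s|$. Let $y_s$ be the product, in any order, of the words $\bar b_r$ with $r\neq s$. The states $z=(\bar b_sy_s)$ and $z^+=(y_s\bar a_s)$ are balanced, and $z_s\bar a_s=\bar b_sz_s^+$. By Step 1, choose $P$ taking the empty state to $z$, and $Q_0$ taking $z^+$ to the empty state. Then
\begin{align*}
\inp_s(P)\,\bar a_s\,\inp_s(Q_0)&=\out_s(P)\,z_s\,\bar a_s\,\inp_s(Q_0)\\
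&=\out_s(P)\,\bar b_s\,z_s^+\,\inp_s(Q_0)=\out_s(P)\,\bar b_s\,\out_s(Q_0).
\end{align*}
Take $Q=MQ_0$.
\end{proof}

\subsection{The Main Result}

\begin{proposition}\label{prop:free}
$\pi_n(J\times J,\Dbl(J))=0$ for all $n\geq2$.
\end{proposition}

\begin{proof}
It suffices to deform any map $(D^n,S^{n-1})\to(J\times J,\Dbl(J))$, through maps of pairs, into $\Dbl(J)$. By simplicial approximation \cite{Kan}, we may assume that it is a simplicial map
\[(u,u')\colon(T,T_0)\longrightarrow(J\times J,\Dbl(J)),\qquad(T,T_0)=(\mathrm{Sd}^r\Delta^n,\mathrm{Sd}^r\partial\Delta^n),\]
for some $r\geq1$. Here $T$ is the nerve of a finite poset and $T_0$ is the nerve of a full subposet. A linear extension of this poset identifies $T$ with a subcomplex of some $\Delta^N$ that contains every vertex.

Call a set $U$ of vertices \emph{matched} if it contains the vertices of $T_0$, spans a connected subgraph of $T$, and $u$ and $u'$ agree on every edge of $T$ with both ends in $U$. The vertex set of $T_0$ is matched, because $T_0$ is full and, as $n\geq2$, connected. Suppose that $U\neq[N]$ is matched, and choose $t\notin U$ adjacent to a vertex of $U$. We deform $(u,u')$ so that $U\cup\{t\}$ becomes matched.

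\step{Step 1: Padding at $t$}
By the definition of $R$, the function $e\mapsto|u'(e)|-|u(e)|$ is a $1$-cocycle on $T$ with values in $\Lambda/R$. As $T$ is contractible, there are $\lambda_v\in\Lambda/R$ such that its value on an edge $v<w$ is $\lambda_w-\lambda_v$. The function $\lambda$ is constant on $U$, and we take it to be $0$ there. For $s\in U$ adjacent to $t$, put
\[(a_s,b_s)=\begin{cases}(u'(st),\,u(st))&\text{if }s<t,\\ (u(ts),\,u'(ts))&\text{if }s>t.\end{cases}\]
In both cases $|a_s|-|b_s|=\lambda_t$ in $\Lambda/R$. For all other $s\neq t$, let $(a_s,b_s)$ be a copy of one of these pairs.

Lemma~\ref{lem:pad} gives moves $P=(p,p')$ and $Q=(q,q')$. Regard their components as maps $\Delta^N\to J$, restrict them to $T$, and form the pointwise products
\[(puq,\;p'u'q')\colon T\longrightarrow J\times J.\]
The two components agree on the edges between $t$ and $U$, by the lemma. They agree on the edges within $U$, since $p=p'$ and $q=q'$ away from $t$. So $U\cup\{t\}$ is matched for the new pair.

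\step{Step 2: The homotopy}
Let $F\subset\Delta^N$ be the face opposite $t$. It contains $T_0$, and both $P$ and $Q$ send it into the diagonal. Let $h_\tau$, $0\leq\tau\leq1$, be the linear contraction of $|\Delta^N|$ to a vertex of $F$. It preserves $F$. Since $\Dbl(J)$ is a submonoid of $J\times J$ containing the diagonal, the products
\[(P\circ h_\tau)\cdot(u,u')\cdot(Q\circ h_\tau)\]
send $T_0$ into $\Dbl(J)$ for all $\tau$. As $J$ is reduced, they form a homotopy of maps of pairs from $(puq,p'u'q')$ to $(u,u')$.

After finitely many repetitions $[N]$ is matched, which means that the map lands in $\Dbl(J)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a reduced simplicial set with a sum. For all $n\geq2$, the map
\[\pi_n(\Dbl(X),X)\longrightarrow\pi_n(X\times X,X)\cong\pi_nX\]
is an isomorphism. In particular, $\pi_{n+1}(\Dbl(\SC),\SC)\cong K_n(\calC)$ for every CGW category $\calC$ with a sum and every $n\geq1$.
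\end{theorem}

\begin{proof}
Following James \cite{Jam}, define $J\to X$ by
\[x_1x_2\cdots x_m\longmapsto(\cdots(x_1\oplus x_2)\oplus\cdots)\oplus x_m.\]
Deleting a factor $\ast$ does not change the right-hand side, so this is a simplicial map. It is a retraction of the inclusion $X\subseteq J$. Since $\Dbl$ is functorial for all simplicial maps, the pair $(X\times X,\Dbl(X))$ is a retract of $(J\times J,\Dbl(J))$. By Proposition~\ref{prop:free}, its homotopy groups vanish in degrees $\geq2$. The theorem follows from the exact sequence of the triple $X\subseteq\Dbl(X)\subseteq X\times X$ and Observation~\ref{obs:diff}.
\end{proof}

\section{The Presentation of $K_1(\calC)$}

\subsection{Generators and Relations}
Theorem~\ref{B} is the case $X=\SC$ of the following.

\begin{theorem}\label{thm:pres}
Let $X$ be a reduced simplicial set with a sum. Then $\pi_2X$ is the abelian group generated by the classes $\cl{l}$ of double $2$-simplices, subject to:
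\begin{enumerate}
\item[\textup{(D)}] $\cl{l}=0$ if $l$ is diagonal;
\item[\textup{(F)}] $\cl{d_3L}+\cl{d_1L}=\cl{d_2L}+\cl{d_0L}$ for every double $3$-simplex $L$.
\end{enumerate}
Every element of $\pi_2X$ has the form $\cl{l}$.
\end{theorem}

\begin{proof}
The simplicial sets $X$ and $\Dbl(X)$ have the same vertices and edges. So the pair $(\Dbl(X),X)$ is $1$-connected, and its chain complex vanishes below degree $2$. Hence $H_2(\Dbl(X),X)$ is the cokernel of the boundary map from degree $3$ to degree $2$. This is exactly the group presented by (D) and (F).

By the relative Hurewicz theorem \cite[Theorem 4.37]{Hat}, the same group is the quotient of $\pi_2(\Dbl(X),X)$ by the action of $\pi_1X$. By Theorem~\ref{thm:main} and Observation~\ref{obs:diff}, the action is trivial and the group is $\pi_2X$, with the simplex $l$ corresponding to $\cl{l}$.

Finally, the multiplication of an $H$-space induces addition on $\pi_2$, so $\cl{l\oplus l'}=\cl{l}+\cl{l'}$. Also $\cl{\sigma',\sigma}=-\cl{\sigma,\sigma'}$. The classes $\cl{l}$ therefore already form a subgroup.
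\end{proof}

\begin{remark}
Let $\calC$ be a pCGW category. Then (D) is Ng's relation (N1), and (F) is his relation (A2); this form of the presentation appears in \cite[Remark 4.22]{Ng}. Given (N1), the relations (A2) and (N2) are equivalent for purely algebraic reasons. Indeed, (A2) is an instance of (N2) \cite[Proposition 4.17]{Ng}, and (N2) is a signed sum of the relations (A2) for the four double flags that make a $3\times3$ diagram optimal \cite[proof of Theorem 4.9]{Ng}. Thus Theorem~\ref{thm:pres} proves \cite[Theorem C]{Ng}.
\end{remark}

\subsection{The Sum Must Be Functorial}
Axiom (A) of a pCGW category provides, for any $A$ and $C$, exact squares $A\rtail B\lotail C$ and $C\rtail B\lotail A$ with a common middle node. One might hope that this alone implies Theorem~\ref{B}. It does not.

\begin{example}\label{ex:sharp}
\emph{There is a CGW category that has such squares for all $A$ and $C$, in which every double exact square is diagonal, and whose $K_1$ is non-zero.}

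Consider a family $(P_A)$ of finite bounded posets, exactly one of which, $P_O$, is a point. Suppose that each interval $[x,y]$ of each $P_B$ is given a label $A$ and an isomorphism $P_A\cong[x,y]$. Suppose also that these data are compatible with passing to subintervals, and that $P_B$ itself has the label $B$ and the identity isomorphism. The resulting embeddings $P_A\to P_B$ form a category. It is a CGW category, in which $\M$ preserves bottom elements, $\E$ preserves top elements, and the distinguished squares are formed by $[x,y]$, $[0,y]$, $[x,1]$ and $P_B$ for $x\leq y$ in $P_B$. Its flags are the chains from $0$ to $1$ in the posets $P_B$.

Start with the intervals of a finite poset whose nerve is a $2$-sphere, giving each interval with more than one point its own label. Then $\SC$ is the nerve with its vertices identified, and the sphere is non-zero in $H_2(\SC)$. Every double exact square is diagonal.

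Given objects $A,C\neq O$, stack $P_C$ on $P_A$ by identifying the top of $P_A$ with the bottom of $P_C$. If $A\neq C$, also stack a second copy of $P_A$ on a second copy of $P_C$, and glue the two stacks at their bottoms and at their tops. Call the result $P$, and call the copies of $P_A$ and $P_C$ its \emph{blocks}. Enlarge $\calC$ to $\calC'$ by giving a separate new label to each interval of $P$ that does not lie in a block. Then $P$ supplies the two required squares.

All double exact squares are still diagonal. To see this, let $[x,z]$ be a new interval and let $x\leq y\leq z$. If $[x,y]$ or $[y,z]$ is new, its label determines $y$. Otherwise $y$ is the junction of a stack, and two different junctions give different labels. Moreover, $\calS\calC'$ is obtained from $\SC$ by attaching the contractible nerve of $P$ along the union of the nerves of the blocks. This union is contractible or homotopy equivalent to a circle. So $H_3(\calS\calC',\SC)=0$, and $H_2(\SC)\to H_2(\calS\calC')$ is injective.

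Repeat the construction countably often, so that every pair of objects is eventually treated. In the union the original sphere is still non-zero in $H_2$, and hence in $\pi_2=K_1$.
\end{example}

\section{Generators of $K_1(\Var_k)$}

\subsection{Piecewise Automorphisms}
A \emph{piecewise isomorphism} $V\to V'$ of varieties consists of finite partitions of $V$ and $V'$ into locally closed subvarieties and isomorphisms between the pieces, taken up to refinement. These form a groupoid $\Pi$. Let $K_1(\Pi)$ be the abelian group generated by symbols $[\theta]$, one for each piecewise automorphism $\theta$, subject to
\[[\theta\theta']=[\theta]+[\theta'],\qquad[\theta\sqcup\theta']=[\theta]+[\theta'],\qquad[\alpha\theta\alpha^{-1}]=[\theta],\]
where $\alpha$ is any piecewise isomorphism.

An exact square $\sigma=(A\rtail B\lotail C)$ defines a piecewise isomorphism $\hat\sigma\colon A\sqcup C\to B$. So a double exact square $l=(\sigma,\sigma')$ defines a piecewise automorphism $\theta_l=\hat\sigma'\hat\sigma^{-1}$ of $B$. The existence of an isomorphism $K_1(\Var_k)\cong K_1(\Pi)$ follows from \cite{CZ} and \cite{KLMMS}. We need its value on double exact squares, so we argue directly.

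By a \emph{stratification} of $V$ we mean an ordered partition $(C_1,\dots,C_n)$ into locally closed subvarieties such that each $C_1\cup\dots\cup C_i$ is closed.

\begin{lemma}\label{lem:strat}
Let $V^0\to\dots\to V^r$ be piecewise isomorphisms, and fix finitely many finite locally closed partitions of each $V^j$. Then the $V^j$ have stratifications with regular affine strata, refining the given partitions, such that each map takes the $i$th stratum isomorphically onto the $i$th stratum.
\end{lemma}

\begin{proof}
If $V^0$ is non-empty, choose a point whose residue field has maximal transcendence degree. Piecewise isomorphisms preserve residue fields, so this point and its images are generic points of irreducible components. They therefore have regular affine open neighbourhoods $U^j\subseteq V^j$ which the given maps identify isomorphically, and which lie in a single piece of each partition. Take $U^j$ as the last stratum, and apply Noetherian induction to the complements.
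\end{proof}

\begin{lemma}\label{lem:affine}
For every piecewise automorphism $\theta$ there is a double exact square $l$ with nodes $A\rtail B\lotail C$ such that $B$ is affine, $C$ is regular and affine, and $[\theta_l]=[\theta]$.
\end{lemma}

\begin{proof}
After conjugating, we may assume that $\theta$ acts on an affine variety $V$. Lemma~\ref{lem:strat} gives closed subvarieties $\emptyset=V_0\subseteq\dots\subseteq V_n=V$ and $V_i'=\theta(V_i)$ such that $C_i=V_i\setminus V_{i-1}$ is regular and affine, and $\theta$ maps it isomorphically onto $V'_i\setminus V'_{i-1}$. Put $M=\bigsqcup_{i<n}V_i$, $M'=\bigsqcup_{i<n}V'_i$ and $C=\bigsqcup_iC_i$. Taking disjoint unions over $i$ gives exact squares
\[M\rtail M\sqcup V\lotail C\qquad\text{and}\qquad M'\rtail M'\sqcup V\lotail C.\]
Add the identity of $M'$ to the closed immersion of the first, and the identity of $M$ to that of the second. We obtain a double exact square $l=(\sigma,\sigma')$ with $A=M\sqcup M'$ and $B=M\sqcup M'\sqcup V$.

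In $\Pi$, identify $M'$ with $M$ by means of $\theta$, and let $s$ interchange the two copies of $M$. Then $\hat\sigma'=(1\sqcup\theta)\,(s\sqcup1_V)\,\hat\sigma\,(s\sqcup1_C)$. Hence $[\theta_l]=[\theta]+2[s]=[\theta]$.
\end{proof}

\begin{proposition}\label{prop:pw}
The assignment $\cl{l}\mapsto[\theta_l]$ defines an isomorphism $K_1(\Var_k)\to K_1(\Pi)$.
\end{proposition}

\begin{proof}
For a $3$-flag $\rho=(A\rtail B\rtail D)$, we have
\begin{equation}\label{eq:three}
\widehat{d_1\rho}\circ(\widehat{d_3\rho}\sqcup1)=\widehat{d_2\rho}\circ(1\sqcup\widehat{d_0\rho})\colon A\sqcup B/A\sqcup D/B\longrightarrow D.
\end{equation}
So the classes $[\theta_l]$ satisfy (F), and they clearly satisfy (D). By Theorem~\ref{thm:pres} the map is well defined, and by Lemma~\ref{lem:affine} it is surjective. We construct a left inverse, using the determinant formalism of Deligne \cite[\S4]{Del}.

\step{Step 1: Determinants}
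Disjoint union makes $|\calS\Var_k|$ an infinite loop space. So the fundamental groupoid of $\Omega|\calS\Var_k|$ is a Picard groupoid under concatenation, and the automorphism group of each object is canonically $K_1(\Var_k)$. A variety $V$ is a loop $[V]$, and an exact square $\sigma$ is a morphism $\delta_\sigma\colon[A]+[C]\to[B]$. We choose orientations so that $\delta_{\sigma'}\delta_\sigma^{-1}=\cl{\sigma,\sigma'}$.

The $3$-flags show that $\delta$ is associative. Those in which a step is an isomorphism show that isomorphisms of varieties act on the loops $[V]$, and that $\delta$ is natural for them. The symmetry $[A]+[C]\to[C]+[A]$ is given by the square $\Delta^1\times\Delta^1\to\calS\Var_k$ obtained by adding the edges $A$ and $C$. It is therefore $\delta_{\sigma_2}^{-1}\delta_{\sigma_1}$, where $\sigma_1$ and $\sigma_2$ are the two evident exact squares with middle node $A\sqcup C$.

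\step{Step 2: Stratifications}
A stratification of $V$ gives a morphism $\delta\colon[C_1]+\dots+[C_n]\to[V]$. Up to the symmetry, it depends only on the underlying partition. Indeed, the orderings that make this partition a stratification are the linear extensions of a partial order, namely the one generated by $C\leq C'$ when $C$ meets the closure of $C'$. Any two are connected by transpositions of adjacent strata, through other such orderings. When $C_i$ and $C_{i+1}$ can be transposed, both are closed in their union, which is thus $C_i\sqcup C_{i+1}$. Step 1 now applies.

If one stratification refines another, we may therefore reorder the finer one so that it runs through the coarse strata in turn. By associativity, its $\delta$ is the composite of the $\delta$'s of the induced stratifications of the coarse strata with the $\delta$ of the coarse stratification.

\step{Step 3: Finish}
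Given a piecewise isomorphism $\theta\colon V\to V'$, choose stratifications whose strata $\theta$ identifies isomorphically, and put $\det\theta=\delta'\delta^{-1}\colon[V]\to[V']$. By Step 2 this is unchanged under refinement. By Lemma~\ref{lem:strat}, it is then independent of the choice and compatible with composition. It is also compatible with $\sqcup$. So it induces a homomorphism $K_1(\Pi)\to K_1(\Var_k)$. For $\theta_l$ we may use the two stratifications given by $\sigma$ and $\sigma'$, and we find $\det\theta_l=\cl{l}$.
\end{proof}

\begin{remark}
This answers \cite[Problem 5.3]{Ng}, which asks why (F) has a fourth term when composition is additive in Zakharevich's presentation \cite{Zak}. Both sides of Equation~\eqref{eq:three} are composites of covers in her sense. Relation (F) comes from applying her composition law to each side.
\end{remark}

\subsection{Rational Representatives}

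\begin{theorem}\label{thm:rational}
Every element of $K_1(\Var_k)$ is the class of a double exact square $Z\rtail W\lotail U$ in which $W$ is a non-empty open subset of an affine space, both images of $U$ are dense, and $Z$ is regular and affine.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:pw} and Lemma~\ref{lem:affine}, the element is $\cl{l}$, where $l$ has closed immersions $f,f'\colon A\to B$ and open immersions $g,g'\colon C\to B$, with $B$ affine and $C$ regular and affine. Embed $B$ as a closed subvariety of $\A^m$ with $m\geq1$. Regard $\A^m$ as the first factor of $\A^{3m}=(\A^m)^3$, with vector coordinates $(x,y,z)$.

\step{Step 1: Moving $f$ to $f'$}
We use the standard argument that embeddings in affine space are stably equivalent (cf.\ \cite{Sri}). As $f$ and $f'$ are closed immersions, there are polynomial maps $p,p'\colon\A^m\to\A^m$ with $pf=f'$ and $p'f'=f$. Let $\tau$ be the automorphism of $\A^{3m}$ obtained by applying, in this order, the shears
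\[y\mapsto y+p(x),\qquad x\mapsto x-p'(y),\qquad x\mapsto x+y,\qquad y\mapsto y-x.\]
They carry $(f,0,0)$ successively to $(f,f',0)$, $(0,f',0)$, $(f',f',0)$ and $(f',0,0)$. Thus $\tau f=f'$.

The first shear is a commutator of $z\mapsto z+p(x)$ and $y\mapsto y+z$. The other three are commutators in the same way. Hence $[\tau]=0$ in $K_1(\Pi)$.

\step{Step 2: Passing to complements}
Put $Z=C$, $W=\A^{3m}\setminus f(A)$ and $U=\A^{3m}\setminus B$. The map $g$ and the inclusion of $U$ form an exact square $Z\rtail W\lotail U$. Since $\tau^{-1}$ maps $\A^{3m}\setminus f'(A)$ onto $W$, the maps $\tau^{-1}g'$ and $\tau^{-1}|_U$ form a second one. Call the resulting double exact square $l'$. As $U$ is non-empty, both of its images are dense.

Extend $\theta_l$ by the identity of $U$ to a piecewise automorphism $\tilde\theta$ of $\A^{3m}$. Then $\tau^{-1}\tilde\theta$ is the identity on $f(A)$, and equals $\theta_{l'}$ on $W$. Therefore
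\[[\theta_{l'}]=[\tau^{-1}\tilde\theta]=[\theta_l]-[\tau]=[\theta_l],\]
and $\cl{l'}=\cl{l}$ by Proposition~\ref{prop:pw}.
\end{proof}

\section{Relations and the $G$-Construction}

An $n$-simplex of $G\calC$ is a pair of $(n+1)$-flags with the same face $d_0$. An edge from $(A,A')$ to $(B,B')$ is thus a pair of exact squares $A\rtail B\lotail C$ and $A'\rtail B'\lotail C$ with the same quotient object. Write $e(A)$ and $\id_A$ for the diagonal double exact squares on $O\rtail A\lotail A$ and $A\rtail A\lotail O$, with identity maps on $A$.

A double exact square $l$ with nodes $A\rtail B\lotail C$ defines a loop $\mu(l)=e(A)\cdot l\cdot e(B)^{-1}$ in $G\calC$. The canonical map $|G\calC|\to\Omega|\SC|$ is adjoint to the map that sends the two cones on a simplex of $G\calC$ to its two flags. Since $e(A)$ and $e(B)$ consist of degenerate flags, it takes $\mu(l)$ to $\cl{l}$, up to a global sign. The relations of \cite[Theorem B]{Ng} are:
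\begin{enumerate}[label=(B\arabic*)]
\item $\cl{e(A)}=0$;
\item $\cl{\id_A}=0$;
\item $\cl{d_3L}+\cl{d_1L}=\cl{d_2L}$ for every double $3$-flag $L$ such that $d_0L$ is diagonal.
\end{enumerate}

\subsection{A Cocycle on $G\Var_k$}

\begin{theorem}\label{thm:G}
Let $k$ be any field. The kernel of $\pi_1|G\Var_k|\to K_1(\Var_k)$ has infinite rank. So does the kernel of the map to $K_1(\Var_k)$ from the abelian group presented by double exact squares and \textup{(B1)--(B3)}.
\end{theorem}

\begin{proof}
We construct a cocycle, and then evaluate it on some loops.

\step{Step 1: The cocycle}
Let $\Phi$ be the free abelian group on the isomorphism classes $\{V\}$ of irreducible varieties. On a scheme $Y$ of finite type over $k$, the indicator functions of the irreducible closed subsets form a basis for the constructible functions $Y\to\Z$. For a locally closed subset $\Gamma\subseteq Y$, write $1_\Gamma=\sum n_V1_V$ in this basis, and put
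\[\nu(\Gamma)=\sum n_V\{V\}\in\Phi.\]
This is additive under partitions of $\Gamma$. It does not change when $Y$ is embedded in a larger scheme as a closed subscheme.

An edge $\epsilon\colon(A,A')\to(B,B')$ of $G\Var_k$ includes open immersions $g\colon C\to B$ and $g'\colon C\to B'$. Let $\Gamma_\epsilon\subseteq B\times B'$ be the image of the immersion $(g,g')$, and define $\beta(\epsilon)=\nu(\Gamma_\epsilon)$.

A $2$-simplex of $G\Var_k$ consists of flags $A\rtail B\rtail D$ and $A'\rtail B'\rtail D'$ that share the exact square $B/A\rtail D/A\lotail D/B$, including its morphisms. Call its edges $\epsilon_{01}$, $\epsilon_{12}$ and $\epsilon_{02}$. The shared square partitions $\Gamma_{\epsilon_{02}}\subseteq D\times D'$ into $\Gamma_{\epsilon_{01}}$, which lies in the closed subscheme $B\times B'$, and $\Gamma_{\epsilon_{12}}$. So $\beta$ is a $1$-cocycle.

Consequently $\beta$ defines a homomorphism $\pi_1|G\Var_k|\to\Phi$. The function
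\[l\longmapsto\beta(\mu(l))=\beta(e(A))+\beta(l)-\beta(e(B))\]
satisfies (B1) and (B2) by inspection, and (B3) by the cocycle condition.

\step{Step 2: The loops}
For $d\geq0$, consider the exact square of inclusions
\[\{0\}\times\PP^d\rtail\A^1\times\PP^d\lotail\Gm\times\PP^d.\]
Form a second exact square by precomposing the open immersion with the inversion of $\Gm$, and call the pair $l_d$. Then $\Gamma_{l_d}$ is the product of the hyperbola $xy=1$ with the diagonal of $\PP^d\times\PP^d$. It is closed and irreducible, so
\[\beta(\mu(l_d))=\{\PP^d\}+\{\Gm\times\PP^d\}-\{\A^1\times\PP^d\}.\]
These elements of $\Phi$ are linearly independent, as the coefficients of the $\{\PP^d\}$ show. On the other hand $\theta_{l_d}$ is an involution, so $2\cl{l_d}=0$ in $K_1(\Var_k)$ by Proposition~\ref{prop:pw}. In both groups, the doubles of the classes of the $l_d$ are thus independent elements of the kernel.
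\end{proof}

\begin{discussion}\label{dis:gap}
The proof of \cite[Theorem A]{Ng} uses, in part (ii) of the proof of Claim 2.9, a natural isomorphism $M\oplus L/M\cong L$ for a subobject $M\rtail L$. There is none unless exact squares split. For exact categories one can use instead the isomorphism $L\cup_ML\cong L\oplus L/M$, which is abstracted as \emph{pseudo-additivity} in \cite{GSVW}. As is noted in \cite[\S3.3]{Ng}, this isomorphism fails for varieties. Theorem~\ref{thm:G} shows that no other argument can replace it.
\end{discussion}

\subsection{The Missing Relation}
Distinguished squares are closed under isomorphisms, so a flag can be transported along isomorphisms of its nodes. If $\gamma$ is an automorphism of the quotient $C$ of an exact square $\sigma$, let $\sigma\gamma$ be the square obtained by precomposing the $\E$-morphism with $\gamma$. Let $l(\gamma)$ be the double exact square $C\rtail C\lotail O$ whose $\M$-morphisms are $1$ and $\gamma$. Consider the relation
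\begin{enumerate}
\item[(B4)] $\cl{\sigma,\sigma'\gamma}=\cl{\sigma,\sigma'}+\cl{l(\gamma)}$.
\end{enumerate}

\begin{theorem}\label{thm:repair}
Let $\calC$ be a CGW category with a symmetric sum. Then $K_1(\calC)$ is presented by the double exact squares and the relations \textup{(B1)--(B4)}.
\end{theorem}

\begin{proof}
Relations (B1)--(B3) follow at once from (D) and (F). For (B4), pair the flag $s_2\sigma$ with the transport of $s_2\sigma'$ along $\gamma$ at the edge from $1$ to $2$. The faces $d_3,d_1,d_2,d_0$ of this double flag are $(\sigma,\sigma'\gamma)$, a diagonal square, $(\sigma,\sigma')$ and $l(\gamma)$. So (B4) follows too. By Theorem~\ref{thm:pres}, it remains to derive (D) and (F) from (B1)--(B4).

\step{Step 1: Diagonal squares}
If $l$ is diagonal, then (B3) applies to $s_0l$ and gives $\cl{e(A)}+\cl{l}=\cl{e(B)}$. So $\cl{l}=0$.

\step{Step 2: Additivity}
Let $l$ and $l'$ have nodes $A\rtail B$ and $A'\rtail B'$. Applying (B3) to $s_2l\oplus s_1l'$ and to $s_1l\oplus s_2l'$ gives
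\[\cl{l\oplus\id_{A'}}+\cl{\id_B\oplus l'}=\cl{l\oplus l'}=\cl{\id_A\oplus l'}+\cl{l\oplus\id_{B'}}.\]
Taking $l'=e(B')$ and using Step 1, we get $\cl{l\oplus\id_{B'}}=\cl{l}$ for every object $B'$. In the same way $\cl{\id_B\oplus l'}=\cl{l'}$. Hence $\cl{l\oplus l'}=\cl{l}+\cl{l'}$.

\step{Step 3: Finish}
Let $L=(\rho,\rho')$ be a double $3$-flag, and write $d_0L=(\sigma,\sigma')$, with nodes $X\rtail Z\lotail Y$. The double flag $(\rho\oplus s_0\sigma',\rho'\oplus s_0\sigma)$ has faces
\[d_3L\oplus e(X),\qquad d_1L\oplus(\sigma',\sigma),\qquad d_2L\oplus e(Z),\qquad(\sigma\oplus\sigma',\sigma'\oplus\sigma).\]
Transport its second flag along the symmetries $\tau_X,\tau_Y,\tau_Z$ of the nodes $X\oplus X$, $Y\oplus Y$ and $Z\oplus Z$. By naturality, the last face becomes diagonal. Now (B3), (B4) and Step 2 give
\[\cl{d_3L}+\cl{d_1L}+\cl{\sigma',\sigma}-\cl{d_2L}=\cl{l(\tau_Z)}-\cl{l(\tau_X)}-\cl{l(\tau_Y)}.\]
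The right-hand side depends only on $X$, $Y$ and $Z$. Replacing $L$ by $(s_0\sigma,s_0\sigma)$ shows that it is zero. Replacing $L$ by $(s_0\sigma,s_0\sigma')$ then shows that $\cl{\sigma',\sigma}=-\cl{\sigma,\sigma'}$. So the displayed equation is (F).
\end{proof}

\section{Some Test Problems}

\begin{problem}
Is $K_1(\Var_k)$ generated by the classes $\cl{l(\gamma)}$ of automorphisms of varieties?
\end{problem}

By Theorem~\ref{B}, a negative answer amounts to a non-zero function on double exact squares that satisfies (D) and (F) and vanishes on every $l(\gamma)$.

\begin{problem}
Can the variety $W$ in Theorem~\ref{C} be taken to be all of $\A^n$, or $\PP^n$?
\end{problem}

\begin{problem}
Determine the homotopy fibre of $|G\Var_k|\to\Omega|\calS\Var_k|$.
\end{problem}

The cocycle $\beta$ compares the ways in which the same open variety is attached to two different closed ones. It would be interesting to know whether invariants of this kind account for the whole fibre.

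\end{document}
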